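\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[Rootless polynomials]{Rootless polynomials:\\ A short proof of Cohen's bound
for Galois groups of specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
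Let $F(Y,X_1,\ldots,X_n)$ be a polynomial of height $H$ over the integers of a number
field. We prove that its Galois group is preserved by all but $O(N^{n-1/2}\log(NH))$
integral specializations of size at most $N$. This gives, with logarithmic rather than
polynomial dependence on $H$, the theorem of Cohen whose proof was recently completed by
Bonolis, Pierce and Woo. The argument uses Galois resolvents and one determinant with
polynomial entries. It needs no sieve, no Chebotarev theorem, no Weil bound and no theory
of absolute irreducibility.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, and let $F(Y,\bX)=F(Y,X_1,\ldots,X_n)$ be a nonzero polynomial
over its ring of integers $\OK$. Write $G$ for the Galois group of the splitting field of
$F$ over $K(\bX)$, and $G(\bx)$ for that of $F(Y,\bx)$ over $K$. Hilbert's Irreducibility
Theorem produces many $\bx\in\OK^n$ with $G(\bx)\simeq G$. The quantitative problem is to
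count the $\bx$ in a box for which this fails. (We count any $\bx$ with $F(Y,\bx)=0$
identically as a failure.)

The standard estimate is due to Cohen \cite[Thm.~2.1]{Coh81}. Bonolis, Pierce and Woo found
a gap in its proof for $n\geq 2$, and repaired it with their theory of genuine and strongly
genuine polynomials \cite[Thm.~1.2]{BPW26}. Our purpose is to give a short, independent
proof.

Put $h=[K:\Q]$ and choose an integral basis $w_1,\ldots,w_h$ of $\OK$. As in \cite{BPW26},
set
\[
H_K(a_1w_1+\cdots+a_hw_h)=\max_i|a_i|^h,\qquad \|\bx\|=\max_i H_K(x_i).
\]
The height $H(F)$ is the largest value of $H_K$ on the coefficients of $F$. It is compared
with the quantity $\|F\|$ of \cite{BPW26} in \S\ref{sec_norm}; the distinction matters when
$\OK$ has infinitely many units.

\begin{thm}\label{thm_main}
If $F\in\OK[Y,X_1,\ldots,X_n]$ is nonzero and of total degree at most $D$, then for every
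$N\geq 3$,
\[
\#\{\bx\in\OK^n,\ \|\bx\|\leq N: G(\bx)\not\simeq G\}
\ll_{n,D,K} N^{n-\frac12}\log\bigl(N H(F)\bigr).
\]
\end{thm}

Here $F$ need not be monic, irreducible or squarefree. Since $\log(NH)\leq H\log N$ for
$H\geq1$ and $N\geq3$, Cohen's bound $H(F)^cN^{n-1/2}\log N$ follows with $c=1$.

\subsection{Introducing rootless polynomials}
We will specialize the variables one at a time, and keep track of the following property.

\begin{defin}
Let $\cR$ be a polynomial ring over $\OK$ in finitely many variables, possibly none. A
polynomial $P\in\cR[Y]$ is {\bf rootless} over $\cR$ if it is monic of degree at least $2$
in $Y$, has nonzero discriminant, and has no root in $\cR$.
\end{defin}

Because $\cR$ is integrally closed, such a $P$ has no root in the fraction field of $\cR$
either.

\begin{thm}[Rootless]\label{thm_rootless}
Let $\bT=(T_1,\ldots,T_m)$ and $\bX=(X_1,\ldots,X_n)$, with $m\geq0$ and $n\geq1$. Let
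$P(Y,\bT,\bX)$ be rootless over $\OK[\bT,\bX]$ and of total degree at most $D$. Then for
every $N\geq3$,
\[
\#\{\bx\in\OK^n,\ \|\bx\|\leq N: P(Y,\bT,\bx)\text{ is not rootless over }\OK[\bT]\}
\ll_{m,n,D,K} N^{n-\frac12}\log\bigl(NH(P)\bigr).
\]
\end{thm}

\subsection{The strategy}
Take $n=1$ in Theorem \ref{thm_rootless}, and consider the solutions of $P=0$ with
$x\in\OK$ and $y\in\OK[\bT]$. We sort them into $O(N^{1/2})$ classes modulo one prime $\p$,
of norm about $N^{1/2}$. Let $k$ be about $\log(NH(P))$. Within a class, any determinant
formed from the $2k$ functions $x^i$ and $x^iy$, $0\leq i<k$, is divisible by so high a
power of $\p$ that it vanishes. So $y$ is a rational function of $x$ on that class, and for
rootless $P$ this leaves room for only $O(k)$ solutions.

The extra variables $\bT$ cost nothing in this argument, and they remove two difficulties.
First, variables that have not yet been specialized can be placed among the $\bT$. The case
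$n\geq2$ thus follows at once from the case $n=1$, with no further logarithm. Second, the
resolvents that lead to Theorem \ref{thm_main} can be built from a generic linear form, so
no primitive element has to be found.

\subsection{Outline of the paper}
In \S\ref{sec_prelim} we discuss earlier work and list the standard facts that we use. In
\S\ref{sec_rootless} we prove Theorem \ref{thm_rootless}, and in \S\ref{sec_deduction} we
deduce Theorem \ref{thm_main}.

\subsection{Notation and terminology}
We write $\Nm$ for the absolute norm of an ideal, and $\Nm x=|N_{K/\Q}(x)|$ for an element.
Ring homomorphisms act on polynomials through their coefficients. As $\iota$ runs over the
$h$ embeddings $K\to\C$, equivalence of norms on $K\otimes\mathbb{R}$ gives
\begin{equation}\label{eq_house}
H_K(x)\asymp_K\max_\iota|\iota x|^h,\qquad\text{and hence}\qquad \Nm x\ll_K H_K(x).
\end{equation}

\subsubsection{Comparison to the notation of \cite{BPW26}}\label{sec_norm}
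The bound in \cite[Thm.~1.2]{BPW26} is printed as $\|F\|^cN^{n-1/2}\log N$, where $\|F\|$
is the largest norm of a coefficient. If $K$ is $\Q$ or imaginary quadratic, then
$\|F\|\asymp_K H(F)$ by \eqref{eq_house}, and Theorem \ref{thm_main} contains the printed
statement.

For other fields the norm does not detect large units, and we read $\|F\|$ as the height
$H(F)$. The proof in \cite{BPW26} requires the same reading. To see this, take a unit
$u\neq1$ and
\[
F_u=Y^2-X_1^2-2X_1X_2-uX_2^2,\qquad \|F_u\|=2^h .
\]
The conic $F_u(Y,X_1,1)$ is absolutely irreducible, so \cite[Prop.~3.5(ii)]{BPW26} applies.
It bounds the number of exceptional primes in terms of $\|F_u\|$. But
$F_u\equiv Y^2-(X_1+X_2)^2$ modulo $u-1$, so every large prime dividing $u-1$ is
exceptional. A suitable power $u$ of a unit of infinite order has arbitrarily many such
primes.

If the literal norm is kept for these fields, Theorem \ref{thm_main} gives the printed
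inequality, even with $c=0$, for all $N\geq H(F)$. We do not prove that literal version for
$N<H(F)$, and by the example the argument of \cite{BPW26} does not establish it either.

\section{Previous literature and preliminaries}\label{sec_prelim}

\subsection{Earlier proofs, and what we take from them}
Cohen \cite{Coh81} and Serre \cite[Ch.~13]{Ser97} argue with the large sieve. In the
completed form of \cite{BPW26}, Cohen's proof also uses Noether forms, the Chebotarev
theorem for function fields, and an effective Chebotarev theorem for number fields. For
$n\geq2$ it further needs a change of variables that makes a certain extension regular.
Genuine polynomials enter at this last point; their theory is neither used nor reproved
here.

A second approach uses the determinant method of Bombieri and Pila \cite{BP89}, or its
$p$-adic form due to Heath-Brown \cite{HB02}. It was applied to Hilbert's theorem for $n=1$
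by Schinzel and Zannier \cite{SZ95}, Walkowiak \cite{Wal05}, and Paredes and Sasyk
\cite{PS22}. The last of these works obtains $N^{1/2}$ times a power of the logarithmic
height, over any global field.

For general $n$, two papers are closest to ours. Castillo and Dietmann \cite{CD17} combine
Galois resolvents with a fibration argument over $\Q$. They show that a subgroup $S$ of $G$
occurs $O_{F,\varepsilon}(N^{n-1+1/[G:S]+\varepsilon})$ times; their induction quotes a
theorem of \cite{Coh81}. Cluckers, D\`ebes, Hendel, Nguyen and Vermeulen \cite{CDHNV23}
start from \cite{Wal05,PS22}, and use Kronecker substitution and induction on $n$. Over
$\Q$ they find $O((1+\log H)^{10}N^{n-1/2}(\log N)^{10(n-1)})$ reducible specializations of
an irreducible polynomial of height $H$, and they also treat global fields. Both papers
rest on general theorems about integral points on curves, and neither reaches a single
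factor $\log N$ for $n\geq2$. Related bounds for thin sets are surveyed in \cite{BPW26s}.

Several of our ingredients come from this literature. Lemma \ref{lem_det}, and its use to
produce an auxiliary curve in each residue class, are Heath-Brown's method. The reduction
to roots of resolvents is classical and is used in \cite{CD17}. The generic linear form is
the textbook device of \cite[\S8.10]{vdW91}. Induction on the parameters in the presence of
extra variables appears in \cite{CDHNV23}. What we add is to run the determinant argument
directly over $\OK[\bT]$, with one prime and with an auxiliary curve linear in $Y$. This
makes the proof self-contained and loses only one logarithm for every $n$.

\subsection{Useful lemmas}
Our one input from analytic number theory is Landau's prime ideal theorem \cite{Lan03}, in
the weak form
\begin{equation}\label{eq_primes}
\sum_{Q<\Nm\p\leq2Q}\log\Nm\p\gg_K Q\qquad\text{for all }Q\geq Q_0(K).
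\end{equation}
For $K=\Q$ this is due to Chebyshev. We also use two familiar inequalities.

\begin{lem}[Cauchy]\label{lem_Cauchy}
\leavevmode
\begin{enumerate}[(i)]
\item If the coefficients of a monic polynomial in $\C[Y]$ have modulus at most $M$, then
its roots have modulus at most $M+1$.
\item If a complex polynomial has modulus at most $M$ whenever all its variables have
modulus $R$, then the coefficient of any monomial of total degree $e$ has modulus at most
$MR^{-e}$.
\end{enumerate}
\end{lem}

\begin{lem}[Trivial bounds]\label{lem_count}
Let $N\geq1$.
\begin{enumerate}[(i)]
\item There are $O_K(N)$ elements $x\in\OK$ with $H_K(x)\leq N$. Any residue class modulo a
nonzero prime ideal $\p$ contains $O_K(1+N/\Nm\p)$ of them.
\item A nonzero polynomial in $\OK[X_1,\ldots,X_n]$ of degree $e$ has $O_{n,e,K}(N^{n-1})$
zeros $\bx\in\OK^n$ with $\|\bx\|\leq N$.
\end{enumerate}
\end{lem}

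\begin{proof}
The coordinate vectors of these $x$ are the integer points of a cube of side $2N^{1/h}$. A
nonzero $z\in\p$ has $H_K(z)\gg\Nm z\geq\Nm\p$, so distinct points in one class are at
distance $\gg(\Nm\p)^{1/h}$. This proves (i). Part (ii) follows from (i) by induction on
$n$, since a nonzero polynomial of degree at most $e$ in one variable has at most $e$ roots.
\end{proof}

\section{Specializing rootless polynomials to prove Theorem \ref{thm_rootless}}
\label{sec_rootless}

In this section, implied constants depend only on $m,n,D,K$.

\subsection{Step 1: divisibility of a determinant}

\begin{lem}\label{lem_det}
Let $I$ be an ideal of a commutative ring $\Lambda$, and let $s\geq2$. Let
$(y_1,x_1),\ldots,(y_s,x_s)\in\Lambda^2$ be zeros of $P\in\Lambda[Y,X]$, all congruent
modulo $I$. Suppose that $u=\partial_YP(y_1,x_1)$ is a unit. Then for any
$g_1,\ldots,g_s\in\Lambda[Y,X]$,
\[
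\det\bigl(g_i(y_j,x_j)\bigr)_{i,j}\in I^{s(s-1)/2}.
\]
\end{lem}

\begin{proof}
Define $f_\nu\in\Lambda[X]$ by $f_1=y_1$ and $f_{\nu+1}=f_\nu-u^{-1}P(f_\nu,X)$. We claim
that $f_\nu(x_j)\equiv y_j\pmod{I^\nu}$ for all $j$. This holds for $\nu=1$. If
$f_\nu(x_j)=y_j+\varepsilon$ with $\varepsilon\in I^\nu$, then
\[
P(y_j+\varepsilon,x_j)\equiv\varepsilon\,\partial_YP(y_j,x_j)\equiv\varepsilon u
\pmod{I^{\nu+1}},
\]
which gives the claim for $\nu+1$.

Now take $\nu=s(s-1)/2$ and put $\gamma_i(X)=g_i(f_\nu(X),X)$. Modulo $I^\nu$, our
determinant is congruent to $\det(\gamma_i(x_j))$. The latter is a multiple of the
Vandermonde product $\prod_{i<j}(x_j-x_i)$, as it is for any polynomials $\gamma_i$ (by
linearity it suffices to check this for monomials, over $\Z$). That product lies in $I^\nu$.
\end{proof}

\subsection{Step 2: specializing one variable}
Let $n=1$. Put $\cR=\OK[\bT]$, and write
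\[
P=\sum_{i=0}^dp_i(X)Y^i\in\cR[Y,X],\quad p_d=1,\qquad k=\lceil\log(NH(P))\rceil .
\]
Call $x\in\OK$ \emph{bad} if $H_K(x)\leq N$ and $P(Y,x)$ is not rootless over $\cR$. We
must show that there are $O(kN^{1/2})$ bad $x$. By Lemma \ref{lem_count}(i) we may assume
that $k\leq N^{1/2}$.

\medskip\noindent\emph{The prime.}
Let $\Delta\in\cR[X]$ be the discriminant of $P$ in $Y$. Let $b\in\OK$ be a nonzero
coefficient of $\Delta$, viewed as a polynomial in $\bT$ and $X$. By \eqref{eq_house},
$\log\Nm b\ll k\leq N^{1/2}$. So if $C\geq1$ is large enough in terms of $m,D,K$, then
\eqref{eq_primes} provides a prime ideal $\p$ with
\[
b\notin\p,\qquad CN^{1/2}<q:=\Nm\p\leq2CN^{1/2}.
\]
We will fix $C$ below; until then, implied constants do not depend on it.

The reduction of $\Delta$ is a nonzero polynomial in $X$, of degree $O(1)$, over the domain
$\cR/\p\cR=(\OK/\p)[\bT]$. Hence the $x$ with $\Delta(x)\in\p\cR$ lie in $O(1)$ classes
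modulo $\p$. By Lemma \ref{lem_count}(i) they include $O(N^{1/2})$ bad $x$, which we
discard.

Each remaining bad $x$ has $\Delta(x)\neq0$, so $P(Y,x)$ has a root $y\in\cR$; choose one.
This root is simple modulo $\p\cR$, that is, $\partial_YP(y,x)\notin\p\cR$. There are $q$
possible residues for $x$. For each there are at most $d$ residues for $y$, because
$\cR/\p\cR$ is a domain. So the pairs $(y,x)$ fall into at most $dq$ classes modulo
$\p\cR$, and it suffices to prove that \emph{each class contains at most $Dk$ pairs}.

\medskip\noindent\emph{The determinant.}
Fix a class. Form the matrix with $2k$ columns that has, for each pair in the class, the
row
\[
(1,\ x,\ \ldots,\ x^{k-1},\ y,\ xy,\ \ldots,\ x^{k-1}y).
\]
We claim that its rank over $K(\bT)$ is less than $2k$. This is clear if there are fewer
than $2k$ rows. Otherwise let $W\in\cR$ be any $2k\times2k$ minor, and let $w\in\OK$ be any
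coefficient of $W$.

Apply Lemma \ref{lem_det} in the localization $\Lambda$ of $\cR$ at $\p\cR$, with
$I=\p\Lambda$ and $s=2k$. It shows that $gW\in\p^{k(2k-1)}\cR$ for some
$g\in\cR\setminus\p\cR$. By Gauss's lemma at $\p$, we get $w\in\p^{k(2k-1)}$. So if
$w\neq0$, then
\begin{equation}\label{eq_lower}
\Nm w\geq q^{k(2k-1)}>C^{k^2}N^{k(k-1)}.
\end{equation}

For an upper bound, fix an embedding $\iota$ and a point $\bt\in\C^m$ with all $|t_i|=1$.
Each pair has $|\iota x|\ll N^{1/h}$. Also $(\iota y)(\bt)$ is a root of the monic
polynomial $(\iota P)(Y,\bt,\iota x)$, so $|(\iota y)(\bt)|\leq e^{O(k)}$ by Lemma
\ref{lem_Cauchy}(i). Up to sign, each of the $(2k)!$ terms of $W$ is a product of $k(k-1)$
values of $x$ and $k$ values of $y$. Therefore
\[
|(\iota W)(\bt)|\leq e^{O(k^2)}N^{k(k-1)/h}.
\]
By Lemma \ref{lem_Cauchy}(ii), $|\iota w|$ obeys the same bound. Multiplying over $\iota$
gives
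\begin{equation}\label{eq_upper}
\Nm w\leq C_0^{k^2}N^{k(k-1)},\qquad C_0=C_0(m,D,K).
\end{equation}
Now fix $C$ so that also $C\geq C_0$. Then \eqref{eq_lower} and \eqref{eq_upper} force
$w=0$. Thus $W=0$, and the claim follows.

\medskip\noindent\emph{The count.}
A linear relation among the columns gives $U,V\in K(\bT)[X]$, of degree less than $k$ and
not both zero, such that $U(x)=V(x)y$ for every pair in the class. Put
\[
E=\sum_{i=0}^dp_i\,U^iV^{d-i}\in K(\bT)[X].
\]
If $V=0$, then $E=U^d\neq0$. If $V\neq0$, then $E=V^dP(U/V,X)\neq0$, because $P$ is
rootless. On the other hand, every pair in the class satisfies $E(x)=V(x)^dP(y,x)=0$.
Distinct pairs have distinct $x$, so the class contains at most
$\deg E\leq D+d(k-1)\leq Dk$ pairs. This proves Theorem \ref{thm_rootless} for $n=1$ and
every $m$.

\subsection{Step 3: specializing all the variables}
For $\|\bx\|\leq N$ and $0\leq j\leq n$, put
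\[
P_j=P(Y,\bT,x_1,\ldots,x_j,X_{j+1},\ldots,X_n),
\]
regarded as a polynomial in $Y$ over $\OK[\bT,X_{j+1},\ldots,X_n]$. It has total degree at
most $D$, and $H(P_j)\ll N^DH(P)$ by \eqref{eq_house}. If $P_n$ is not rootless, then for
some $j\geq1$ the polynomial $P_{j-1}$ is rootless and $P_j$ is not.

Fix $j$, and fix $x_1,\ldots,x_{j-1}$ so that $P_{j-1}$ is rootless. Apply Step 2 to
$P_{j-1}$, with $X_j$ as $X$ and with $(\bT,X_{j+1},\ldots,X_n)$ as $\bT$. It leaves
$O(N^{1/2}\log(NH(P)))$ possibilities for $x_j$. There are $n$ choices for $j$, and
$O(N^{n-1})$ for the coordinates other than $x_j$. Theorem \ref{thm_rootless} follows. \qed

\section{Deduction of Theorem \ref{thm_main}}\label{sec_deduction}

In this section, implied constants depend only on $n,D,K$.

\subsection{Reduction to the monic case}
Let $a(\bX)Y^d$ be the leading term of $F$ in $Y$. By Lemma \ref{lem_count}(ii), we may
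ignore the $\bx$ with $a(\bx)=0$. If $d=0$, then $G$ and all remaining $G(\bx)$ are trivial.
If $d\geq1$, replace $F$ by $a^{d-1}F(Y/a,\bX)\in\OK[Y,\bX]$. This polynomial is monic in
$Y$, of total degree $O(1)$ and of height $O(H(F)^d)$. The replacement changes neither the
splitting field of $F$ nor that of $F(Y,\bx)$ when $a(\bx)\neq0$. So we may assume that $F$
is monic in $Y$.

\subsection{The resolvents}
Let $\alpha_1,\ldots,\alpha_r$ be the distinct roots of $F$ in its splitting field
$\Omega$, and put $A=\OK[\bX][\alpha_1,\ldots,\alpha_r]$. This ring is integral over
$\OK[\bX]$, which has two consequences. First, its $G$-invariant elements lie in
$\OK[\bX]$, as that ring is integrally closed. Second, every homomorphism from $\OK[\bX]$
to an algebraically closed field extends to $A$ \cite[Ch.~VII, Prop.~3.1]{Lang02}.

Take new variables $\bT=(T_0,\ldots,T_r)$. For each subgroup $S$ of $G$, define
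\begin{gather*}
\ell=T_0+\alpha_1T_1+\cdots+\alpha_rT_r,\qquad
\delta=\prod_{i\neq j}(\alpha_i-\alpha_j)\neq0,\\
\theta_S=\prod_{\sigma\in S}\sigma\ell,\qquad
P_S=\prod_{\rho S\in G/S}(Y-\rho\theta_S).
\end{gather*}
By $G$-invariance, $\delta\in\OK[\bX]$, $\theta_G\in\OK[\bT,\bX]$ and
$P_S\in\OK[Y,\bT,\bX]$.

\begin{lem}\label{lem_resolvent}
\leavevmode
\begin{enumerate}[(i)]
\item If $S\neq G$, then $P_S$ is rootless over $\OK[\bT,\bX]$.
\item Both $\delta$ and $P_S$ have total degree $O(1)$, and $H(P_S)\leq(2H(F))^{O(1)}$.
\item If $\bx\in\OK^n$ has $\delta(\bx)\neq0$ and $G(\bx)\not\simeq G$, then
$P_S(Y,\bT,\bx)$ has a root in $\OK[\bT]$ for some $S\neq G$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The linear forms $\sigma\ell$, $\sigma\in G$, are distinct, and in each of them $T_0$
has coefficient $1$. By unique factorization in $\Omega[\bT]$, the product
$\rho\theta_S=\prod_{\sigma\in\rho S}\sigma\ell$ determines the coset $\rho S$. So the
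roots of $P_S$ are distinct. They form one $G$-orbit of size $[G:S]\geq2$, so none of them
lies in $\OK[\bT,\bX]$.

(ii) Fix an embedding $\iota$, and a complex point $(y,\bt,\bz)$ whose coordinates all have
modulus $R\geq2$. Extend the homomorphism $f\mapsto(\iota f)(\bz)$ from $\OK[\bX]$ to $A$.
The images of the $\alpha_i$ are roots of $(\iota F)(Y,\bz)$, so by Lemma
\ref{lem_Cauchy}(i) they have modulus at most $(RH(F))^{O(1)}$. Since $|G|=O(1)$, the
defining products give
\[
|(\iota\delta)(\bz)|,\ |(\iota P_S)(y,\bt,\bz)|\leq(RH(F))^{B}
\]
for some $B=B(n,D,K)$. Now apply Lemma \ref{lem_Cauchy}(ii). Letting $R\to\infty$ shows
that both degrees are at most $B$. Taking $R=2$ and using \eqref{eq_house} bounds the
height.

(iii) Extend the homomorphism $f\mapsto f(\bx)$ from $\OK[\bX]$ to
$\phi:A\to\overline{K}$. The $\phi\alpha_i$ are the roots of $F(Y,\bx)$, and they are
distinct because $\delta(\bx)\neq0$. Hence the linear forms $\phi\sigma\ell$, $\sigma\in G$,
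are distinct. Their product $\phi\theta_G$ lies in $\OK[\bT]$, so $G(\bx)$ permutes them.
Thus for each $\tau\in G(\bx)$ there is a unique $\sigma_\tau\in G$ with
$\tau\phi\ell=\phi\sigma_\tau\ell$, or equivalently with $\tau\phi=\phi\sigma_\tau$ on $A$.

The map $\tau\mapsto\sigma_\tau$ is a homomorphism, since
$\tau\tau'\phi=\tau\phi\sigma_{\tau'}=\phi\sigma_\tau\sigma_{\tau'}$. It is injective, since
$\tau$ is determined by its action on the $\phi\alpha_i$. Its image $S$ is therefore
isomorphic to $G(\bx)$, and so $S\neq G$. Finally,
\[
\phi\theta_S=\prod_{\tau\in G(\bx)}\tau\phi\ell
\]
is a root of $\phi P_S=P_S(Y,\bT,\bx)$. Its coefficients are algebraic integers fixed by
$G(\bx)$, so it lies in $\OK[\bT]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemmas \ref{lem_resolvent}(ii) and \ref{lem_count}(ii), only $O(N^{n-1})$ points with
$\|\bx\|\leq N$ have $\delta(\bx)=0$. At any other point with $G(\bx)\not\simeq G$, Lemma
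\ref{lem_resolvent}(iii) shows that $P_S(Y,\bT,\bx)$ is not rootless, for one of the $O(1)$
proper subgroups $S$ of $G$. For each such $S$, parts (i) and (ii) of the lemma allow us to
apply Theorem \ref{thm_rootless} to $P_S$. It bounds the number of these points by
\[
O\bigl(N^{n-1/2}\log(NH(P_S))\bigr)=O\bigl(N^{n-1/2}\log(NH(F))\bigr).\qedhere
\]
\end{proof}

\begin{thebibliography}{CDHNV23}

\bibitem[BP89]{BP89}
E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals},
Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[BPW26a]{BPW26}
D. Bonolis, L. B. Pierce and K. Woo, \emph{Genuine and strongly genuine polynomials: With
an application to the persistence of Galois groups under specialization},
arXiv:2607.01969.

\bibitem[BPW26b]{BPW26s}
D. Bonolis, L. B. Pierce and K. Woo, \emph{Counting points in thin sets: A survey},
arXiv:2603.23334.

\bibitem[CD17]{CD17}
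A. Castillo and R. Dietmann, \emph{On Hilbert's irreducibility theorem},
Acta Arith. \textbf{180} (2017), 1--14.

\bibitem[CDHNV23]{CDHNV23}
R. Cluckers, P. D\`ebes, Y. I. Hendel, K. H. Nguyen and F. Vermeulen, \emph{Improvements on
dimension growth results and effective Hilbert's irreducibility theorem},
arXiv:2311.16871.

\bibitem[Coh81]{Coh81}
S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem},
Proc. London Math. Soc. (3) \textbf{43} (1981), 227--250.

\bibitem[HB02]{HB02}
D. R. Heath-Brown, \emph{The density of rational points on curves and surfaces},
Ann. of Math. (2) \textbf{155} (2002), 553--595.

\bibitem[Lan03]{Lan03}
E. Landau, \emph{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes},
Math. Ann. \textbf{56} (1903), 645--670.

\bibitem[Lang02]{Lang02}
S. Lang, \emph{Algebra}, revised 3rd ed., Springer, 2002.

\bibitem[PS22]{PS22}
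M. Paredes and R. Sasyk, \emph{Effective Hilbert's Irreducibility Theorem for global
fields}, arXiv:2202.10420.

\bibitem[Ser97]{Ser97}
J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[SZ95]{SZ95}
A. Schinzel and U. Zannier, \emph{The least admissible value of the parameter in Hilbert's
Irreducibility Theorem}, Acta Arith. \textbf{69} (1995), 293--302.

\bibitem[vdW91]{vdW91}
B. L. van der Waerden, \emph{Algebra}, Vol.~I, Springer, 1991.

\bibitem[Wal05]{Wal05}
Y. Walkowiak, \emph{Th\'eor\`eme d'irr\'eductibilit\'e de Hilbert effectif},
Acta Arith. \textbf{116} (2005), 343--362.

\end{thebibliography}

\end{document}
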